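\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}\def\E{\mathbb{E}}\def\R{\mathbb{R}}
\def\bP{\mathbf{P}}\def\bE{\mathbf{E}}\def\one{\mathbf{1}}
\def\eps{\varepsilon}\def\pd{\partial}
\def\cX{\mathcal{X}}\def\cF{\mathcal{F}}\def\cS{\mathcal{S}}
\def\cB{\mathcal{B}}\def\cN{\mathcal{N}}
\DeclareMathOperator{\cov}{Cov}\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Leb}{Leb}
\parskip\medskipamount

\title{Diffusion in supercritical planar Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Liouville Brownian motion is the limit of a planar Brownian motion $B$ run with a multiple of the clock $\int_0^te^{\gamma h_\eps(B_s)}ds$, where $h_\eps$ is a regularised Gaussian Free Field. It has been constructed for $\gamma\le2$. We show that a continuous limit also exists for every $\gamma>2$, and we identify it. The clock must be multiplied by $\eps^{2\gamma-2}(\log1/\eps)^{5\gamma/4-1}$. The limit is then critical Liouville Brownian motion, time-changed by the inverse of an independent $2/\gamma$-stable subordinator. Convergence holds in law conditionally on the field, and cannot hold in probability.

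The proof combines a law of large numbers for the high peaks of the field with a homogenisation argument for Brownian motion among small traps.
\end{abstract}

\section{Introduction}

Let $h_\eps$ be the circle average of a planar Gaussian Free Field. Berestycki \cite{Be15} proved that for $0\le\gamma<2$, Brownian motion time-changed by a suitable multiple of $\int_0^te^{\gamma h_\eps(B_s)}ds$ converges as $\eps\to0$ to a continuous process. Garban, Rhodes and Vargas \cite{GRV} constructed the process independently, from all starting points at once. Rhodes and Vargas \cite{RV} then reached the critical value $\gamma=2$; see also Lacoin \cite{La}. In all these cases the limit is Brownian motion time-changed by the Liouville measure.

For $\gamma>2$ that description has no meaning. The normalised measure converges in law to a purely atomic one \cite{MRV,BL,BH}, and Brownian motion does not hit the atoms. The existing dynamical results concern the lattice analogue: a random walk on a torus of side of order $e^L$, with holding times given by the exponential of the discrete field. Cortines, Gold and Louidor \cite{CGL} showed that on the scale of $e^{2L}L$ steps the walk converges to a K-process, which jumps between the atoms. Recently Cortines, Louidor, Ma and Svejda \cite{CLMS} proved arcsine aging on the scale of $e^{2L}L^{1-p}$ steps, for $0<p<1$. In both regimes the walk crosses the torus a diverging number of times, so no continuous motion survives. The diffusive regime $p=1$, which is the setting of \cite{Be15}, lies outside both theorems.

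Here we treat this regime, in the continuum model of \cite{Be15}. We show that the regularised diffusion has a nondegenerate continuous limit for every $\gamma>2$. Together with the works above, this gives a limit for all values of $\gamma$.

\medskip\noindent\textbf{Sources of ideas.} The closest earlier work is \cite{CLMS}. The picture of isolated traps is developed there, and our normalisation is the excluded endpoint of its range of time scales. Inverse stable time changes are familiar from trap models with independent depths \cite{BC}. Our moment estimates use barriers and a separation of scales in the manner of \cite{Be17,BDZ}, and buffer zones as in \cite{MRV}. The corrector in Section \ref{S:conv} is adapted from Cioranescu and Murat \cite{CM}.

\subsection{Finding the time scale}

This subsection is heuristic and is not used in the proofs. Put $L=\log(1/\eps)$ and let $\mu$ be the critical Liouville measure. A region $O$ should contain about $e^{2s}\mu(O)$ peaks of $h_\eps$ above the height $2L-\frac34\log L-s$. A peak has width about $\eps$. Brownian motion finds it with probability of order $1/L$, and then spends a time of order $\eps^2L$ on it.

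The highest peaks, which carry the supercritical measure, are therefore missed. The clock is governed by the level at which there are about $L$ peaks, namely $s=\frac12\log L$. Each such peak that is found contributes about $\eps^2L\cdot\eps^{-2\gamma}L^{-5\gamma/4}$. These peaks are numerous enough to be spread out according to $\mu$, so they should be met at a rate given by the \emph{critical} clock. Their contributions have tail exponent $2/\gamma$. This suggests a stable subordinator evaluated at the critical clock.

\subsection{Statements}

Let $D$ be a proper simply connected domain and $h$ the Dirichlet Gaussian Free Field in $D$, with covariance $-\log|x-y|+O(1)$ locally. Fix a bounded open set $U$ with $\bar U\subset D$. Let $B$ be an independent Brownian motion started at $z\in U$, and $\tau$ its exit time from $U$. For nondecreasing $f$, write $f^{-1}(t)=\inf\{s:f(s)>t\}$. Throughout, $L=\log(1/\eps)$, $\gamma>2$ and $\alpha=2/\gamma$.

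We first need the critical clock. It is constructed in \cite{RV} with a different regularisation. We include a proof because we use a stronger form of the convergence.

\begin{prop}\label{P:crit}
As $\eps\to0$, the process $\int_0^{t\wedge\tau}(2L-h_\eps(B_s))_+\,\eps^2e^{2h_\eps(B_s)}ds$ converges in probability, uniformly in $t$. The limit $F$ is almost surely continuous and strictly increasing on $[0,\tau]$.
\end{prop}

Critical Liouville Brownian motion is $Z^{\rm crit}(t)=B(F^{-1}(t)\wedge\tau)$. The regularised supercritical diffusion is
$$
Z_\eps(t)=B(A_\eps^{-1}(t)\wedge\tau),\qquad
A_\eps(t)=\eps^{2\gamma-2}L^{5\gamma/4-1}\int_0^{t\wedge\tau}e^{\gamma h_\eps(B_s)}ds .
$$

\begin{defn}
Let $\sigma$ be a subordinator independent of $(h,B)$, with Laplace exponent $\lambda^\alpha$. Given $c>0$, set
$$
A(t)=\sigma(cF(t)),\qquad Z(t)=B(A^{-1}(t)\wedge\tau)=Z^{\rm crit}\big(\sigma^{-1}(t)/c\big).
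$$
\end{defn}

\begin{theorem}\label{T:main}
For every $\gamma>2$ there is $c\in(0,\infty)$, depending only on $\gamma$, such that the following holds. For all $t_1,\dots,t_d\ge0$, the conditional law given $h$ of
$$
\big(B_{\cdot\wedge\tau},\,Z_\eps,\,A_\eps(t_1),\dots,A_\eps(t_d)\big)
$$
converges weakly, in probability as $\eps\to0$, to the conditional law given $h$ of
$$
\big(B_{\cdot\wedge\tau},\,Z,\,A(t_1),\dots,A(t_d)\big).
$$
Paths carry the topology of uniform convergence on $[0,\infty)$. The process $Z$ is almost surely continuous.
\end{theorem}

In particular, the normalisation $\eps^{2\gamma-2}L^{3\gamma/4}$ of the supercritical measure sends the clock to zero. For $\gamma<2$ the convergence in \cite{Be15} is almost sure. The first part of the next statement shows that this is impossible here.

\begin{cor}\label{C:main}
(i) $Z_\eps$ does not converge in probability along any sequence $\eps\to0$.

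\noindent(ii) Almost surely, $Z$ is locally constant at Lebesgue-almost every time.

\noindent(iii) For every $\theta>0$, almost surely,
$$
\lim_{t\to0}P\big(Z\text{ is constant on }[t,(1+\theta)t]\ \big|\ h\big)=\frac{\sin\pi\alpha}{\pi}\int_0^{1/(1+\theta)}s^{\alpha-1}(1-s)^{-\alpha}ds .
$$
\end{cor}

The clock in \cite{Be15} has integrand $\exp(\gamma h_\eps-\frac{\gamma^2}2\var h_\eps)$. This differs from ours by a deterministic factor and the weight $R(x;D)^{-\gamma^2/2}$, where $R$ is the conformal radius. That version follows from Theorem \ref{T:main}. Indeed, choose $\phi\in C_c^\infty(D)$ with $e^{\gamma\phi}=R^{-\gamma^2/2}$ near $\bar U$, and apply the theorem to $h+\phi$, whose law is equivalent to that of $h$. The only change is that $F$ becomes $\int_0^\cdot R(B_s;D)^{-\gamma}dF(s)$.

The main step is Proposition \ref{P:lln}, a law of large numbers for the traps at every level $0<p\le1$. On the lattice, \cite[Section 1.2]{CLMS} proves tightness of the normalised number of traps for $p<1$ and anticipates a limit. We do not treat the lattice model, and we have no closed form for $c$.

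\section{Proof of Proposition \ref{P:crit}: The critical clock}

We write $\P,\E$ for the field. We write $\bP_y,\bE_y$ for Brownian motion started at $y$, and $\bP_\xi,\bE_\xi$ when the starting point has density $\xi$.

\subsection{An auxiliary field}

From now on $z=0$, $\bar U\subset B(0,1/10)$, and $h$ is the whole-plane field with average zero on the unit circle. Its covariance in the unit disc is exactly $-\log|x-y|$.

This loses no generality. Dilating space by $s$ multiplies $A_\eps$ by $s^{2\gamma}(1+o(1))$ and $F$ by $s^4$, apart from the Brownian rescaling of time. (The shift of $L$ in the definition of $F$ is negligible by \eqref{barrier} below.) This agrees with the scaling of $\sigma$, so we may translate and dilate. Next, near $\bar U$ both fields are a Dirichlet field plus an independent harmonic function. By the Cameron--Martin theorem their restrictions to a smaller neighbourhood of $\bar U$ have equivalent laws, and convergence in probability passes from one to the other.

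Let $Q=[-1/8,1/8]^2$. For $x\in Q$ and $t\ge1$ put
$$
X_t(x)=h_{e^{-t}}(x),\qquad S_t(x)=2t-X_t(x),\qquad M_t(x)=S_t(x)_+\,e^{2t-2S_t(x)},
$$
and let $M_t=0$ outside $Q$. We use the following standard facts \cite{BP}.
\begin{itemize}
\item[(P1)] $t\mapsto X_t(x)$ is a Brownian motion with $\var X_t(x)=t$. Moreover
$$\cov(X_t(x),X_s(y))=\min\big(t,s,-\log|x-y|\big)+O(1),$$
and $\E(X_t(x)-X_t(y))^2\le Ce^t|x-y|$.
\item[(P2)] In the unit disc, $h(x+e^{-t}\cdot)-X_t(x)$ is a copy of $h$, independent of $(X_s(x))_{1\le s\le t}$.
\item[(P3)] In $B(x,e^{-t})$ we have $h=h^x+\varphi^x$. Here $\varphi^x$ is harmonic and measurable with respect to the $\sigma$-field $\cF_x^t$ generated by $h$ outside this disc, and $\varphi^x(x)=X_t(x)$. The field $h^x$ is a Dirichlet field independent of $\cF^t_x$.
\end{itemize}
Let $\tilde\P$ denote $\P$ weighted by $e^{2t-2S_t(x)}$, where $x$ and $t$ will be clear from the context. Under $\tilde\P$, the process $(S_s(x))_{1\le s\le t}$ is the restriction of a standard Brownian motion started from $0$ at time $0$.

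A \emph{$t$-cell} is a set $q\subset Q$ contained in a square of side $e^{-t}$, with a marked point $y_q\in q$. Put
$$
\omega_q=\sup\{|S_s(y)-S_t(y_q)|:y\in q,\ t\le s\le t+1\}.
$$

\begin{lemma}\label{L:cell}
The variables $\omega_q$ have Gaussian tails, uniformly in $t$ and $q$. This remains true after weighting $\P$ by $e^{\cN}/\E e^{\cN}$, where $\cN$ is a linear combination of at most three variables $X_s(x)$ with coefficients in $[-\gamma,\gamma]$.
\end{lemma}

\begin{proof}
The increments of $h$ are invariant in law under translations and dilations. Hence $\omega_q$ is stochastically dominated by a constant plus the supremum of the modulus of one continuous Gaussian process on a compact set. The weighting shifts each increment by its covariance with $\cN$, which is bounded by (P1).
\end{proof}

In particular, for $2\le\theta\le\gamma$,
\begin{equation}\label{onept}
\E\sup_{y\in q,\ t\le s\le t+1}e^{-\theta S_s(y)}\le C\,\E e^{-\theta S_t(y_q)}=Ce^{-2t+(\theta-2)^2t/2}.
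\end{equation}
Suppose next that $s\le t$ and $|x-y|,|x-y'|\le Ce^{-s}$, and put $\ell=\min(t,-\log|y-y'|)$. By (P1), $X_t(y)+X_t(y')-X_s(x)$ has variance $2t-3s+2\ell+O(1)$. Therefore
\begin{equation}\label{twopt}
\E\,e^{-2S_t(y)-2S_t(y')+2S_s(x)}\le Ce^{-4t+2s+4(\ell-s)}.
\end{equation}

For $\beta\ge1$ define
$$
G_x^t=\{S_s(x)>-\beta-\log s\text{ for }1\le s\le t\},\qquad G=\bigcap_{x\in Q,\ t\ge1}G_x^t .
$$
By \eqref{onept} and a union bound over cells, $\P(G^c)\le Ce^{-2\beta}\sum_{j\ge1}j^{-2}$. To prove convergence in probability it is thus enough to work on $G$ for each fixed $\beta$. Constants may depend on $\beta$ from now on. We have
\begin{equation}\label{barrier}
\E\big[e^{2t-2S_t(x)};G_x^t\big]\le Ct^{-1/2}\log(2t),\qquad \E\big[M_t(x);G_x^t\big]\le C .
\end{equation}
The first expectation is $\tilde\P(G_x^t)$, which is bounded by the reflection principle. For the second, stop $S_s+\beta+\log s$ when it first becomes nonpositive. This gives the bound $C+\int_1^t\tilde\P(G_x^s)\,ds/s\le C$.

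\subsection{Convergence}

We work in the Banach space $\cX=L^1(\R^2)+H^{-1}(\R^2)$, with norm
$$
\|f\|_\cX=\inf\{\|f_1\|_1+\|f_2\|_{H^{-1}}:f=f_1+f_2\}.
$$
Here $\|f\|_{H^{-1}}^2=\iint k(x-y)f(x)f(y)\,dx\,dy$, where the kernel $k$ of $(1-\Delta)^{-1}$ satisfies $0\le k(y)\le C(1+\log_+(1/|y|))$. Fix a smooth radial probability density $\chi$ supported in the unit disc, and put $\chi_\rho=\rho^{-2}\chi(\cdot/\rho)$. Smooth compactly supported functions are dense in $\cX$. Convolution with $\chi_\rho$ is a contraction of $\cX$ which tends strongly to the identity as $\rho\to0$.

For $f\in L^1$ write $I^f(s,t)=\int_s^tf(B_v)dv$ and $I^f(t)=I^f(0,t)$.

\begin{lemma}\label{L:clock}
If $\xi$ is a bounded probability density, then $\bE_\xi\sup_{t\le T}|I^f(t)|\le C(\xi,T)\|f\|_\cX$. Hence $f\mapsto I^f$ extends continuously to $\cX$.
\end{lemma}

\begin{proof}
We use the forward--backward decomposition of Lyons and Zheng \cite{LZ}. Under $\bP_{\Leb}$ Brownian motion is stationary and reversible, and $\bP_\xi\le\|\xi\|_\infty\bP_{\Leb}$. This gives the bound with $\|f\|_1$.

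Suppose $f=\phi-\Delta\phi$, with $\phi$ in every Sobolev space. Apply It\^o's formula to $\phi$ along $B$ and along its time reversal on $[0,T]$, and add the results. We get $-I^{\Delta\phi}(t)=N_t+\hat N_T-\hat N_{T-t}$, where $N$ and $\hat N$ are forward and backward martingales whose terminal second moments are $T\|\nabla\phi\|_2^2$. By Doob's inequality,
$$
\bE_{\Leb}\sup_{t\le T}I^f(t)^2\le C\|\phi\|_{H^1}^2=C\|f\|_{H^{-1}}^2 .
$$
Mollification extends this to $f\in L^1\cap H^{-1}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{L:mu}
As $t\to\infty$, $M_t$ converges in $\cX$, in probability, to a finite measure $\mu$. Almost surely $\mu$ charges every nonempty open subset of $Q$.
\end{lemma}

\begin{proof}
Let $t$ be large, $2t\le t'\le4t$ and $b=t^{1/10}$. For $y\in Q$ define
$$
w_y^\pm=(S_{t'}(y)\mp b)e^{2t'-2S_{t'}(y)}\one\{\min_{[t,t']}S(y)>\pm b\}.
$$
By (P3) and optional stopping,
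$$
\bar w_y^\pm:=\E[w_y^\pm|\cF_y^t]=(S_t(y)\mp b)_+e^{2t-2S_t(y)} .
$$
We have $\bar w^+\le M_t\le\bar w^-$, and on $G$ also $w^+\le M_{t'}\le w^-$. By \eqref{barrier},
$$
\E[w_y^--w_y^+;G_y^t]=\E[\bar w_y^--\bar w_y^+;G_y^t]\le Cbt^{-1/2}\log t\le Ct^{-1/3}.
$$

It remains to compare $w^+$ with $\bar w^+$. If $|y-y'|>3e^{-t}$, then $w^+_{y'}-\bar w^+_{y'}$ is $\cF_y^t$-measurable, and so is orthogonal to $w^+_y-\bar w^+_y$. Since $k\ge0$,
$$
\E\|w^+-\bar w^+\|_{H^{-1}}^2\le\iint_{|y-y'|\le3e^{-t}}k(y-y')\,\E[w^+_yw^+_{y'}+\bar w^+_y\bar w^+_{y'}]\,dy\,dy'.
$$
Now $\E(\bar w_y^+)^2=e^{2t}\tilde\E[(S_t-b)_+^2e^{-2S_t}]\le Ce^{2t-2b}$. For the other term, take $s=\max(t,\min(t',-\log|y-y'|))$, bound the indicators by $e^{2(S_s(y)-b)}$, and use \eqref{twopt}. Under the corresponding Gaussian weighting, $S_{t'}(y)$ and $S_{t'}(y')$ have mean and variance $O(t)$. Hence
$$
\E[w^+_yw^+_{y'}]\le Ct^2e^{-2b}\min(e^{2t'},|y-y'|^{-2}),
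$$
and the double integral is at most $Ct^4e^{-2b}$.

Altogether $\E[\|M_{t'}-M_t\|_\cX;G]\le Ct^{-1/3}$. Summing along $t,2t,4t,\dots$ extends this bound to all $t'\ge2t$, so $M_t$ is Cauchy in probability. The limit is a positive distribution supported in $Q$, hence a finite measure.

Powell \cite[Theorem 1.1]{Po} proves that for the Dirichlet field in a disc, the measures
$$(2\var h_\eps-h_\eps)e^{2h_\eps-2\var h_\eps}dx$$
converge weakly in probability to the critical Liouville measure of \cite{DRSV}, which has full support. By equivalence of laws this convergence holds for our field too, with the same deterministic function in place of $\var h_\eps$. On $G$ the prefactor differs from $(S_t)_+$ by $O(\log t)$, which is negligible by \eqref{barrier}. So inside $Q$ the measure $\mu$ is that limit multiplied by a positive continuous function.
\end{proof}

Under $\bP_0$ the point $B_\delta$ has a bounded density for every $\delta>0$. By the last two lemmas, $I^{M_t}(\delta,\cdot)$ converges locally uniformly in probability. By \eqref{barrier}, $\E[\bE_0I^{M_t}(\delta);G]\le C\delta$. Hence $I^{M_t}$ converges locally uniformly in probability to a continuous nondecreasing process $F$. The increments of $F$ after time $\delta$ are given by $I^\mu$ along the path $B_{\delta+\cdot}$. This is the convergence in Proposition \ref{P:crit}. Until Section \ref{S:inv} we do not stop $F$ at $\tau$.

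\subsection{Strict monotonicity}

Let $\tau_l$ be the exit time from $B(0,e^{-l}/10)$, where $l=0$ or $l\ge1$. Let $\psi_0\ge0$ be a smooth bump supported in $B(0,1/20)$. For $f\ge0$,
$$
\bE_0I^f\big(1,(\tau_0\vee1)\wedge2\big)\ge C^{-1}\int f\psi_0 .
$$
Both sides are continuous on $\cX$, so the inequality holds for $f=\mu$. Thus $\bP_0(F(\tau_0)>0)>0$ for almost every $h$.

By (P2) and Brownian scaling, $F(\tau_l)=e^{-2S_l(0)}F'$, where $F'$ has the law of $F(\tau_0)$ under $\P\otimes\bP_0$. (The shift of the prefactor $S_t$ by $S_l(0)$ is negligible by \eqref{barrier}.) The decreasing events $\{F(\tau_l)>0\}$ therefore have the same probability, and so coincide almost surely. For fixed $h$, their intersection has $\bP_0$-probability $0$ or $1$ by Blumenthal's law, and we have just excluded $0$. Hence $F(t)>0$ for all $t>0$, almost surely.

The covariance of $h$ is translation invariant in the unit disc. The Markov property therefore gives the same conclusion for the increments of $F$ after each rational time smaller than $\tau$. This proves Proposition \ref{P:crit}.\qed

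\section{Proof of Theorem \ref{T:main}: Counting traps}

\subsection{Scaling}

For large $K$ let $Q^\circ=(1-1/K)Q$ and $Q^\pd=Q\setminus Q^\circ$. Define
$$
Y=Y_K=\frac1\gamma\log\Big(e^{2K}\int_Qe^{-\gamma S_K(y)}dy\Big),
$$
and define $Y^\circ$ and $Y^\pd$ in the same way with $Q^\circ$ and $Q^\pd$ in place of $Q$. Put $\psi(y)=y_+e^{2y}$ and $\kappa_K=\E\psi(Y_K)$.

Cover $Q$ by $O(e^{2K})$ $K$-cells; the frame $Q^\pd$ needs only $O(e^{2K}/K)$ of them. For $2\le\theta\le\gamma$, subadditivity gives $e^{\theta Y}\le\sum_q\sup_qe^{-\theta S_K}$. Using \eqref{onept} with $\theta=2$ and $\theta=2+K^{-1/2}$, we get
\begin{equation}\label{moments}
\E[(1+Y_+)^je^{2Y}]\le CK^{j/2}\quad(0\le j\le3),\qquad \E\psi(Y^\pd)\le CK^{-1/2}.
\end{equation}

\begin{lemma}\label{L:kappa}
As $K\to\infty$, $\E\psi(Y)$ and $\E\psi(Y^\circ)$ converge to the same limit $\kappa\in[0,\infty)$. Moreover $\E e^{2Y}=O(K^{-1/10})$.
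\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{small}
\E e^{2Y}\le CK^{-1/10}(1+\kappa_K).
\end{equation}
Let $d=K^{1/10}$ and $f(y)=\min(e^{\gamma y+(\gamma-2)d},e^{2y},e^{2d})$. As a function of $e^{\gamma y}$, $f$ is increasing and concave and vanishes at $0$. Hence $f(Y)\le\sum_qe^{\gamma\omega_q}f(-S_K(y_q))$. The ratio $f(y)e^{-2y}$ equals $1$ on $[-d,d]$ and decays exponentially outside this interval. Under $\tilde\P$, the variable $S_K(y_q)$ has density at most $K^{-1/2}$. Cauchy--Schwarz under $\tilde\P$ and Lemma \ref{L:cell} give
$$
\E f(Y)\le C(d/\sqrt K)^{1/2}=CK^{-1/5}.
$$
Since $e^{2Y}\le e^{-2d}+f(Y)+\psi(Y)/d$, this proves \eqref{small}.

Now let $2K\le K'\le4K$, $n=K'-K$ and $b=K^{1/30}$. Cover $Q$ by $\lceil e^n\rceil^2$ squares $x+e^{-n}Q$ contained in $Q$. By (P2),
$$
e^{\gamma Y_{K'}}\le e^{\gamma V}:=\sum_xe^{\gamma V_x},\qquad V_x=Y_x-S_n(x),
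$$
where $Y_x$ is a copy of $Y_K$ independent of $(S_t(x))_{t\le n}$. Let $\Sigma=\sup\{-S_t(y):y\in Q,\ 1\le t\le n\}$. As in \eqref{moments}, the estimate \eqref{onept} gives $\E\psi(\Sigma)\le Cn^{3/2}$. So the event $\{V<\Sigma-b\}$ contributes at most $CK^{3/2}e^{-2b}$ to $\E\psi(V)$.

On the complementary event write
$$
\psi(V)=\sum_xV_+\,e^{2V_x}e^{-(\gamma-2)(V-V_x)} .
$$
A term with $V_x<V-b$ is at most $Ce^{-b/C}(1+(V_x)_+)e^{2V_x}$. By \eqref{moments}, these terms have total expectation at most $Ce^{-b/C}\sqrt K$. For a term with $V_x\ge V-b$, we have $V_+\le(V_x+2b)_+$ and $S_t(x)\ge-V_x-2b$ for $1\le t\le n$. Put
$$
W_s=Y_x+2b+S_{n-s}(x)-S_n(x),\qquad S_0:=0 .
$$
The term is then at most $e^{2V_x}(W_n)_+\one\{\min_{[0,n-1]}W\ge0\}$. Under $\tilde\P$ and given $Y_x$, the process $W$ is a Brownian motion started at $Y_x+2b$. By optional stopping, the expectation of the term is at most $e^{-2n}\E[e^{2Y}((Y+2b)_++1)]$. Therefore
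$$
\kappa_{K'}\le(1+e^{-n})^2\big(\kappa_K+(2b+1)\E e^{2Y}\big)+CK^2e^{-b/C}.
$$
With \eqref{small} this gives $1+\kappa_{K'}\le(1+CK^{-1/15})(1+\kappa_K)$. Iterating along $K,2K,4K,\dots$ extends the inequality, with a larger $C$, to all $K'\ge2K$. So $\kappa_K$ is bounded for large $K$ and $\limsup\kappa_K\le\liminf\kappa_K$. The bound on $\E e^{2Y}$ now follows from \eqref{small}.

Finally, $e^{2Y}\le e^{2Y^\circ}+e^{2Y^\pd}$. Also $Y_+e^{2Y^\circ}\le\psi(Y^\circ)+e^{2Y}$, because $(Y-Y^\circ)e^{-2(Y-Y^\circ)}\le1$, and likewise for $Y^\pd$. Thus $0\le\psi(Y)-\psi(Y^\circ)\le\psi(Y^\pd)+2e^{2Y}$, and the right side has expectation $o(1)$.
\end{proof}

\subsection{First moment}

Given $L$, choose $K\in[(\log L)^{60},(\log L)^{60}+1]$ such that $e^{L-K}$ is an integer. Fix $p\in[0,1]$ and set
$$
n=L-K,\quad r=e^{-n},\quad\rho=e^{-K},\quad b=K^{1/30},\quad N=L^p,\quad u=\tfrac34\log L+\tfrac12\log N .
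$$
Note that $e^{-b}$ is smaller than every negative power of $L$, whereas $K=L^{o(1)}$.

Divide $Q$ into $e^{2n}$ \emph{tiles} $Q_x=x+rQ$, indexed by their centres $x\in\Lambda$. For $\bullet\in\{\circ,\pd\}$ put
$$
a_x^\bullet=e^{2L}\int_{x+rQ^\bullet}e^{\gamma(u-S_L(y))}dy=e^{\gamma(u+Y_x^\bullet-S_n(x))},\qquad a_x=a_x^\circ .
$$
By (P2), $Y_x^\bullet$ is a copy of $Y^\bullet$, independent of $(S_t(x))_{t\le n}$. Let
$$
\cB_x^\pm=\{\min_{[K,n]}S(x)>\pm b\},\qquad\cS_x=\sigma(S_t(x):t\le K).
$$
For measurable $\Phi$ with $0\le\Phi(a)\le C\min(a,1)$, define
$$
J(\Phi)=\sqrt{\frac2\pi}\int_\R e^{-2v}\Phi(e^{\gamma v})dv=\frac1\gamma\sqrt{\frac2\pi}\int_0^\infty\Phi(a)a^{-1-\alpha}da<\infty .
$$

\begin{lemma}\label{L:first}
Put $\kappa^\circ=\kappa$ and $\kappa^\pd=0$. For either sign, uniformly in $x\in\Lambda$,
$$
\E\Big[\,\Big|\frac{e^{2n}}N\E\big[\Phi(a_x^\bullet)\one_{\cB_x^\pm}\big|\cS_x\big]-\kappa^\bullet J(\Phi)M_K(x)\Big|\,;\,G_x^K\Big]\longrightarrow0 .
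$$
Moreover $\sum_x\E[\Phi(a_x)\one_{\cB_x^+}]\le CN\sqrt K$.
\end{lemma}

\begin{proof}
Let $n'=n-K$. The transition density at time $n'$ of Brownian motion killed at $0$ is
$$
\mathsf p(\eta,\eta')=\sqrt{2/(\pi n')}\,e^{-(\eta^2+\eta'^2)/2n'}\sinh(\eta\eta'/n').
$$
It satisfies
$$
0\le\sqrt{2/\pi}\,\eta\eta'-n'^{3/2}\mathsf p(\eta,\eta')\le\eta\eta'(\eta^2+\eta'^2)/n' .
$$
Change measure to $\tilde\P$ on $[K,n]$ and substitute $v=u+Y_x^\bullet-S_n(x)$. Since $e^{2u}=L^{3/2}N$, we obtain
$$
\frac{e^{2n}}N\E\big[\Phi(a_x^\bullet)\one_{\cB_x^\pm}\big|\cS_x\big]
=e^{2K-2S_K(x)}L^{3/2}\int e^{-2v}\Phi(e^{\gamma v})\,\E\big[e^{2Y^\bullet}\mathsf p(\eta,\eta')\big]dv .
$$
Here $\eta=(S_K(x)\mp b)_+$ and $\eta'=(Y^\bullet+u-v\mp b)_+$, and the last expectation is over $Y^\bullet$ only.

The function $(1+|v|)^3e^{-2v}\Phi(e^{\gamma v})$ is integrable. Also $|\eta'-Y^\bullet_+|\le2b+|v|$, and $b\,\E e^{2Y}\to0$ by Lemma \ref{L:kappa}. By that lemma and \eqref{moments}, the right side equals
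$$
e^{2K-2S_K(x)}\,\eta\,\big(\kappa^\bullet J(\Phi)+o(1)+O(\eta^2/L)\big),
$$
with a deterministic $o(1)$. We have $\E[e^{2K-2S_K}\eta^3]\le CK^{3/2}=o(L)$ and $|\eta-(S_K)_+|\le b$. The first claim now follows from \eqref{barrier}. The second follows from $\E[e^{2K-2S_K}\eta]\le C\sqrt K$.
\end{proof}

For large $L$ we have $G\subset G_x^K\cap\cB_x^-$ for every $x$. Summing the lemma over $x$ and using \eqref{barrier} gives
\begin{equation}\label{upper}
\limsup_{\eps\to0}\frac1N\E\Big[\sum_x\Phi(a_x);G\Big]\le C\kappa J(\Phi),
\end{equation}
where $C$ does not depend on $\Phi$. Applying the lemma to the frames, and to the difference $\one_{\cB_x^-}-\one_{\cB_x^+}\ge0$, gives
\begin{equation}\label{waste}
\frac1N\E\Big[\sum_x\Big(\min(a_x^\pd,1)+\min(a_x,1)\one_{(\cB_x^+)^c}\Big);G\Big]\longrightarrow0 .
\end{equation}

\subsection{Nondegeneracy}

\begin{lemma}\label{L:pos}
$\kappa>0$.
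\end{lemma}

\begin{proof}
Suppose $\kappa=0$ and take $p=0$. By \eqref{upper} and \eqref{waste},
$$
\mathcal W_L:=L^{3\gamma/4}e^{2L}\int_Qe^{\gamma(X_L(y)-2L)}dy=\sum_x(a_x+a_x^\pd)\longrightarrow0
$$
in probability.

Let $X^\star_L$ be the stationary Gaussian field with covariance $\int_1^{e^L}k^\star(v(x-y))\,dv/v$. Here $k^\star$ is a smooth, nonnegative, compactly supported covariance function with $k^\star(0)=1$. Madaule, Rhodes and Vargas \cite[Theorems 2.1 and 2.2]{MRV} prove that for smooth $f\ge0$ on $[0,1]^2$,
$$
\E\exp\Big(-L^{3\gamma/4}e^{2L}\int fe^{\gamma(X^\star_L-2L)}\Big)\longrightarrow\E\exp\Big(-C(\gamma)\int f^\alpha dM'\Big),
$$
where $C(\gamma)>0$ and $M'$ is a random measure with full support. By stationarity, the analogue $\mathcal W^\star_L$ of $\mathcal W_L$ thus satisfies $\limsup\E e^{-\mathcal W_L^\star}<1$.

Both fields have variance $L$. By (P1), the covariance of $X_L$ on $Q$ is at most that of $X_L^\star$ plus a constant $C_0$. Kahane's convexity inequality \cite{Ka} gives
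$$
\E e^{-\mathcal W_L}\le\E\exp\big(-e^{\gamma\cN-\gamma^2C_0/2}\,\mathcal W_L^\star\big),
$$
where $\cN$ is an independent centred Gaussian variable of variance $C_0$. The right side stays bounded away from $1$, which is a contradiction.
\end{proof}

\subsection{Second moment}

\begin{lemma}\label{L:pairs}
Summing over distinct $x,x'\in\Lambda$ with $|x-x'|\le3\rho$, we have
$$
\sum\E[a_x^\alpha a_{x'}^\alpha;\cB_x^+]\le CL^6K^4e^{-2b}.
$$
\end{lemma}

\begin{proof}
Choose $s\in[K,n]$ with $e^{-s}$ comparable to $|x-x'|$. Cover each of $x+rQ^\circ$ and $x'+rQ^\circ$ by $O(e^{2K})$ $L$-cells contained in it. Then $a_x^\alpha\le e^{2u}\sum_q\sup_qe^{-2S_L}$, and similarly for $x'$. Also $\one_{\cB_x^+}\le e^{2(S_s(x)-b)}$.

Because the frames have been removed, the two squares are at distance at least $e^{-s}/(CK)$. So $\ell-s\le\log K+C$ in \eqref{twopt}. That estimate and Lemma \ref{L:cell} give
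$$
\E[a_x^\alpha a_{x'}^\alpha;\cB_x^+]\le Ce^{4u-2b}e^{4K}e^{-4L+2s}K^4\le CL^5K^4e^{-2b}e^{-4n}|x-x'|^{-2}.
$$
Finally $\sum_{x\ne x'}|x-x'|^{-2}\le Cne^{4n}$.
\end{proof}

\begin{prop}\label{P:lln}
Let $0<p\le1$ and let $\Phi\ge0$ be Lipschitz, with compact support in $(0,\infty)$. Put $w_x=\Phi(a_x)\one_{\cB_x^+}$. Then
$$
\frac1N\sum_{x\in\Lambda}w_x\,\chi_\rho(\cdot-x)\longrightarrow\frac{\kappa J(\Phi)}{|Q|}\,\mu\qquad\text{in $\cX$, in probability.}
$$
\end{prop}

\begin{proof}
Let $\bar w_x=\E[w_x|\cF_x^K]$. We first prove the statement with $\bar w_x$ in place of $w_x$, and then bound the difference.

\emph{The harmonic part.} Apply (P3) in $B(x,\rho)$, and put $\varpi_x=\sup_{B(x,r)}|\varphi^x-\varphi^x(x)|$. By (P2), $\varpi_x$ is independent of $\cS_x$. By the gradient estimate for harmonic functions, it is at most $r/\rho$ times a variable with a fixed law and Gaussian tails.

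The variable $Y^\circ_x$ is a functional of $h-h_r(x)$ in $B(x,r)$. Let $\hat Y_x$ be the same functional of $h^x-h^x_r(x)$. Define $\hat a_x$ and $\hat w_x$ by replacing $Y_x^\circ$ with $\hat Y_x$. Then $|\hat Y_x-Y_x^\circ|\le\varpi_x$. The three objects
$$
\hat Y_x,\qquad(S_t(x)-S_K(x))_{K\le t\le n},\qquad\cF_x^K
$$
are independent; for the first two, this is because the relevant covariances vanish. It follows that $\E[\hat w_x|\cF_x^K]$ is $\cS_x$-measurable. It also follows that $\E e^{2\hat Y_x}\le\E e^{2Y}/\E e^{-2\varpi_x}\le C$, and so
$$
\E[\hat a_x^\alpha|\cF_x^K]\le CL^{5/2}e^{-2n}e^{2K-2S_K(x)}.
$$
We have $\Phi(a)\le Ca^\alpha$ and $|\Phi(a)-\Phi(a')|\le C|\log(a/a')|\max(a,a')^\alpha$. Therefore
\begin{align}
\E\big|\bar w_x-\E[w_x|\cS_x]\big|&\le2\,\E|w_x-\hat w_x|\le CL^{5/2}e^{-2n}\,r/\rho,\label{harm}\\
\E\bar w_x^2&\le CL^5e^{-4n}\,\E\big[e^{4K-4S_K(x)};S_K(x)>b\big]\le CL^5e^{-4n}e^{2K-2b}.\label{barw}
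\end{align}

\emph{The conditional means.} By \eqref{harm} and Lemma \ref{L:first},
$$
\sum_x\big|N^{-1}\bar w_x-\kappa J(\Phi)e^{-2n}M_K(x)\big|\longrightarrow0
$$
in probability. Each tile has area $|Q|e^{-2n}$. By (P1) and Cauchy--Schwarz, the Riemann sum $\sum_x|Q_x|M_K(x)\chi_\rho(\cdot-x)$ differs from $M_K*\chi_\rho$ by at most $e^{CK}r^{1/2}=o(1)$ in expected $L^1$ norm. Since $M_K*\chi_\rho\to\mu$ in $\cX$ by Lemma \ref{L:mu}, the statement holds for $\bar w_x$.

\emph{The fluctuations.} If $|x-x'|>3\rho$, then $w_{x'}$ and $\bar w_{x'}$ are determined by $h$ near the closed disc $\bar B(x',\rho)$, and so are $\cF_x^K$-measurable. Hence $w_x-\bar w_x$ and $w_{x'}-\bar w_{x'}$ are orthogonal. Since $0\le k*\chi_\rho*\chi_\rho\le CK$,
$$
\E\Big\|\frac1N\sum_x(w_x-\bar w_x)\chi_\rho(\cdot-x)\Big\|_{H^{-1}}^2
\le\frac{CK}{N^2}\sum_{|x-x'|\le3\rho}\E[w_xw_{x'}+\bar w_x\bar w_{x'}].
$$
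The terms $\E w_x^2$ sum to at most $CN\sqrt K$, by Lemma \ref{L:first}. The terms $\E w_xw_{x'}$ with $x\ne x'$ are bounded by Lemma \ref{L:pairs}. There are $O(e^{4n-2K})$ pairs, so by \eqref{barw} the terms $\E\bar w_x\bar w_{x'}$ sum to at most $CL^5e^{-2b}$. The right side therefore tends to $0$.
\end{proof}

\section{Proof of Theorem \ref{T:main}: Convergence}\label{S:conv}

From now on $p=1$. Let $\nu=\eps^{2\gamma-2}L^{5\gamma/4-1}e^{\gamma h_\eps}\one_Q$. Then
$$
A_\eps(t)=I^\nu(t\wedge\tau),\qquad a_x^\bullet=L\int_{x+rQ^\bullet}\nu .
$$

\subsection{Homogenisation}

Fix a Lipschitz function $\zeta:(0,\infty)\to[0,1]$ with compact support. Call $x\in\Lambda$ a \emph{trap} if $\zeta(a_x)>0$ and $\cB_x^+$ occurs. Define
$$
\nu^\zeta=\sum_{x\text{ trap}}\zeta(a_x)\,\nu\one_{x+rQ^\circ},\qquad
\Phi_\lambda(a)=\frac{\lambda a\zeta(a)}{1+\lambda a\zeta(a)/\pi},\qquad
\Psi_\zeta(\lambda)=\frac{\kappa J(\Phi_\lambda)}{|Q|}.
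$$
Fix also times $0=t_0<\dots<t_d=T$, numbers $\lambda_1,\dots,\lambda_d\ge0$, and a bounded measurable function $\Xi$ of the Brownian path.

\begin{prop}\label{P:hom}
For every bounded probability density $\xi$, in $\P$-probability,
$$
\bE_\xi\Big[\Xi\,e^{-\sum_j\lambda_jI^{\nu^\zeta}(t_{j-1},t_j)}\Big]\longrightarrow
\bE_\xi\Big[\Xi\,e^{-\sum_j\Psi_\zeta(\lambda_j)I^\mu(t_{j-1},t_j)}\Big].
$$
\end{prop}

\begin{proof}
With probability tending to $1$, the following two properties hold.
\begin{itemize}
\item[(a)] Distinct traps are more than $3\rho$ apart. This follows from Lemma \ref{L:pairs}.
\item[(b)] On every tile, $X_L$ oscillates by at most $L^{3/4}$. Indeed, its increments within a tile have variance $O(K)$. By Lemma \ref{L:cell} and a union bound over $L$-cells, the probability of failure is at most $C\exp(2L-L^{3/2}/(CK))$.
\end{itemize}
By passing to subsequences, we may fix a field for which (a) and (b) hold for small $\eps$, and for which the convergence in Proposition \ref{P:lln} holds for each $\Phi_{\lambda_j}$.

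\emph{The corrector.} Fix $\lambda\in\{\lambda_1,\dots,\lambda_d\}$. Let $\hat\nu_x$ be the probability density proportional to $\nu\one_{x+rQ^\circ}$, and put
$$
m=\frac1L\sum_{x\text{ trap}}\Phi_\lambda(a_x)\hat\nu_x,\qquad\tilde m=m*\chi_\rho .
$$
Testing Proposition \ref{P:lln} against a smooth cutoff shows that $\|m\|_1=O(1)$. Since $\|\hat\nu_x*\chi_\rho-\chi_\rho(\cdot-x)\|_1\le Cr/\rho$, the same proposition gives
\begin{equation}\label{mtilde}
\tilde m\longrightarrow\Psi_\zeta(\lambda)\mu\quad\text{in }\cX .
\end{equation}

Let $g(y)=\pi^{-1}\log(1/|y|)$ and $g_\rho=g-g*\chi_\rho$. The function $g_\rho$ is nonnegative and vanishes outside $B(0,\rho)$. In that disc it equals $\pi^{-1}\log(\rho/|y|)+O(1)$. Moreover $\|g_\rho\|_1\le C\rho^2$ and $\|\nabla g_\rho\|_1\le C\rho$. Define
$$
v=g_\rho*m,\qquad\text{so that}\qquad-\tfrac12\Delta v=m-\tilde m .
$$
By (a), the contributions of distinct traps to $v$, and to $\tilde m$, have disjoint supports.

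By (b), $\hat\nu_x\le Cr^{-2}e^{\gamma L^{3/4}}$. Rearrangement then gives $g_\rho*\hat\nu_x\le(1+o(1))L/\pi$ everywhere. On $Q_x$ we also have $g_\rho*\hat\nu_x\ge(n-K)/\pi-C=(1-o(1))L/\pi$. As $\sup\Phi_\lambda<\pi$, it follows that $0\le v\le1$ for small $\eps$. It also follows that on the tile of a trap $x$,
$$
1-v=\frac{1+o(1)}{1+\lambda a_x\zeta(a_x)/\pi},
$$
uniformly in $x$. Hence $\lambda\nu^\zeta(1-v)=(1+o(1))m$. Next,
$$
\int v\tilde m\le\|v\|_1\|\tilde m\|_\infty\le C\rho^2\cdot\frac C{L\rho^2}\to0,\qquad
\int|\nabla v|^2=2\int v(m-\tilde m)\le2\|m\|_1 .
$$
With $f=m-\lambda\nu^\zeta(1-v)-\tilde mv$, we have thus shown that
\begin{equation}\label{corrector}
\|f\|_1+\|v\|_1+\|\nabla v\|_1\to0,\qquad\|\nabla v\|_2=O(1).
\end{equation}

\emph{It\^o's formula.} Write $v_j,\tilde m_j,f_j$ for the objects attached to $\lambda_j$. Let $j(s)=j$ for $s\in(t_{j-1},t_j]$, and set
$$
\Gamma_\eps=\sum_jI^{\tilde m_j}(t_{j-1},t_j),\qquad
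V_t=\exp\int_0^t\big(\tilde m_{j(s)}-\lambda_{j(s)}\nu^\zeta\big)(B_s)\,ds .
$$
By \eqref{mtilde} and Lemma \ref{L:clock}, $\Gamma_\eps$ converges in $\bP_\xi$-probability to $\Gamma=\sum_j\Psi_\zeta(\lambda_j)I^\mu(t_{j-1},t_j)$.

Each $v_j$ is $C^1$ and compactly supported, with bounded Laplacian. So It\^o's formula applies, by mollification. On $(t_{j-1},t_j)$ it gives
$$
d\big[V_t(1-v_j(B_t))\big]=-V_t\nabla v_j(B_t)\cdot dB_t+V_tf_j(B_t)\,dt .
$$
Fix $R>1$. On $\{\Gamma_\eps\le R\}$ we have $V\le e^R$ on $[0,T]$. The density of $B_s$ is at most $\|\xi\|_\infty$ at all times. By \eqref{corrector}, the terms $v_j(B_{t_{j-1}})$, $v_j(B_{t_j})$ and $I^{|f_j|}(T)$ therefore tend to $0$ in $L^1(\bP_\xi)$. Summing over $j$, we find that on this event
$$
V_T=1+\cN_\eps+o(1)\ \text{ in probability},\qquad
\cN_\eps=-\int_0^T(V_s\wedge e^R)\nabla v_{j(s)}(B_s)\cdot dB_s .
$$

By \eqref{corrector}, the integrand of $\cN_\eps$ is bounded in $L^2(\bP_\xi\otimes ds)$ and tends to $0$ in $L^1(\bP_\xi\otimes ds)$. It therefore tends weakly to $0$ in $L^2(\bP_\xi\otimes ds)$. By the martingale representation theorem, $\cN_\eps\to0$ weakly in $L^2(\bP_\xi)$.

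Now put $\Xi'=\Xi e^{-\Gamma}\one_{\{\Gamma\le R-1\}}$. The variable
$$
\Xi\,V_Te^{-\Gamma_\eps}\one_{\{\Gamma\le R-1\}}-\Xi'(1+\cN_\eps)
$$
tends to $0$ in probability. It is bounded in $L^2$, because $V_Te^{-\Gamma_\eps}\le1$. Consequently
$$
\bE_\xi[\Xi V_Te^{-\Gamma_\eps};\Gamma\le R-1]\longrightarrow\bE_\xi[\Xi'].
$$
Since $V_Te^{-\Gamma_\eps}=e^{-\sum_j\lambda_jI^{\nu^\zeta}(t_{j-1},t_j)}$, letting $R\to\infty$ proves the proposition.
\end{proof}

\subsection{Removing the truncation}

\begin{lemma}\label{L:hit}
There is an absolute constant $C$ such that, for $\eps\le\eps_0(T)$ and every $f\ge0$ supported in $Q$,
$$
\bE_\xi[I^f(T)\wedge1]\le C\|\xi\|_\infty T\sum_{x\in\Lambda}\min\Big(\int_{Q_x}f,\ \frac1L\Big).
$$
\end{lemma}

\begin{proof}
By subadditivity we may assume that $f$ is supported in one tile $Q_x$. Clearly $\bE_\xi I^f(T)\le\|\xi\|_\infty T\int f$. Started from any point of $Q_x$, Brownian motion spends an expected time at least $|Q_x|L/C$ in $Q_x$ before time $T$. Under $\bP_\xi$, the expected time in $Q_x$ before time $2T$ is at most $2T\|\xi\|_\infty|Q_x|$. By the strong Markov property, the probability of hitting $Q_x$ before time $T$ is at most $2CT\|\xi\|_\infty/L$.
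\end{proof}

Apply the lemma to $f=\nu-\nu^\zeta$, and put $\Phi^\zeta(a)=\min(a(1-\zeta(a)),1)$. By \eqref{upper} and \eqref{waste},
$$
\limsup_{\eps\to0}\E\big[\bE_\xi[I^{\nu-\nu^\zeta}(T)\wedge1];G\big]\le CJ(\Phi^\zeta).
$$
Let $\zeta$ increase pointwise to $1$. Then $J(\Phi^\zeta)\to0$, and
$$
\Psi_\zeta(\lambda)\longrightarrow\frac{\kappa}{\gamma|Q|}\sqrt{\frac2\pi}\int_0^\infty\frac{\lambda a^{-\alpha}\,da}{1+\lambda a/\pi}=c\lambda^\alpha,
\qquad c=\frac{\kappa}{\gamma|Q|}\sqrt{\frac2\pi}\,\frac{\pi^{2-\alpha}}{\sin\pi\alpha}.
$$
By Lemmas \ref{L:kappa} and \ref{L:pos}, $0<c<\infty$. So Proposition \ref{P:hom} holds with $\nu$ in place of $\nu^\zeta$ and $c\lambda^\alpha$ in place of $\Psi_\zeta(\lambda)$.

We now pass to the fixed starting point. Let $\xi_0$ be uniform on $Q/2$. By Lemma \ref{L:hit}, \eqref{upper} and \eqref{waste},
$$
\limsup_{\eps\to0}\E\big[\bE_{\xi_0}[I^\nu(\delta)\wedge1];G\big]\le C\delta .
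$$
Stop the clock when $|B-B_0|$ reaches $1/16$. By translation invariance, its law under $\P\otimes\bP_y$ is then the same for all $y\in Q/2$. Hence
$$
\lim_{\delta\to0}\limsup_{\eps\to0}\E\,\bE_0[I^\nu(\delta)\wedge1]=0 .
$$
For $0<\delta<t_1$, apply the result just obtained to the path $B_{\delta+\cdot}$, with $\xi$ the density of $B_\delta$ and with $\Xi$ replaced by its conditional expectation given that path. Letting $\delta\to0$, we conclude that in $\P$-probability
\begin{equation}\label{laplace}
\bE_0\Big[\Xi\,e^{-\sum_j\lambda_jI^\nu(t_{j-1},t_j)}\Big]\longrightarrow
\bE_0\Big[\Xi\,e^{-c\sum_j\lambda_j^\alpha(F(t_j)-F(t_{j-1}))}\Big].
\end{equation}
The last exponential is the Laplace transform of the increments of $\sigma(cF)$, conditionally on $(h,B)$.

\subsection{Inverting the clock}\label{S:inv}

Every sequence $\eps\to0$ has a subsequence along which \eqref{laplace} holds almost surely for all rational $t_j$ and $\lambda_j$, and for all $\Xi$ in a countable family that is dense in $L^1(\bP_0)$. It then holds for all bounded $\Xi$. Fix such a field, and write $\bar A=\sigma(cF)$ with $F$ unstopped. Under $\bP_0$,
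$$
\big(B,\tau,(I^\nu(q))_{q\in\mathbb Q_+}\big)\longrightarrow\big(B,\tau,(\bar A(q))_{q\in\mathbb Q_+}\big)\quad\text{in law.}
$$
By Skorokhod's representation theorem we may assume that this convergence is almost sure. Denote the variables on the left by $(B^\eps,\tau^\eps,\bar A_\eps)$.

Since $\sigma$ is independent of $(h,B)$, the process $\bar A$ is almost surely continuous at $t\wedge\tau$ for each fixed $t$. Monotonicity then gives $\bar A_\eps(t\wedge\tau^\eps)\to\bar A(t\wedge\tau)$.

By Proposition \ref{P:crit}, $\bar A$ is strictly increasing on $[0,\tau]$. So $\bar A^{-1}\wedge\tau$ is continuous, and therefore so is $Z$. Fix $t\ge0$ and a rational $q$. If $q<\bar A^{-1}(t)\wedge\tau$, then $\bar A(q)<t$. If $q>\bar A^{-1}(t)$, then $\bar A(q)>t$. These strict inequalities hold for $\bar A_\eps(q)$ when $\eps$ is small. Hence
$$
\bar A_\eps^{-1}(t)\wedge\tau^\eps\longrightarrow\bar A^{-1}(t)\wedge\tau .
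$$
These functions of $t$ are nondecreasing, the limit is continuous, and their values at infinity converge. The convergence is thus uniform on $[0,\infty)$. Composing with $B^\eps$ gives $Z_\eps\to Z$ uniformly. As the original sequence was arbitrary, Theorem \ref{T:main} follows.\qed

\section{Proof of Corollary \ref{C:main}}

Suppose that $Z_\eps$ converged in probability along a sequence. The limit would be a function of $(h,B_{\cdot\wedge\tau})$. By Theorem \ref{T:main}, it would also have the same conditional law as $Z$ given $(h,B_{\cdot\wedge\tau})$. But $Z$ leaves $U$ at time $\sigma(cF(\tau))$, whose conditional law is a nondegenerate stable law because $F(\tau)>0$. This proves (i).

The closure of the range of $\sigma$ has Lebesgue measure zero, and $\sigma^{-1}$ is locally constant off this set. This proves (ii).

For (iii), note that $Z^{\rm crit}$ has no interval of constancy in $[0,F(\tau)]$, because $F$ is continuous and $B$ has none. So on the event $\{\sigma^{-1}((1+\theta)t)<cF(\tau)\}$, the process $Z$ is constant on $[t,(1+\theta)t]$ exactly when $\sigma^{-1}$ is. The conditional probability of this event tends to $1$ as $t\to0$. By the generalised arcsine law for stable subordinators \cite{Bt}, the probability that $\sigma^{-1}$ is constant on $[t,(1+\theta)t]$ equals the stated expression for every $t>0$.\qed

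\end{document}
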